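\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alttheorem}{Theorem}
\renewcommand{\thealttheorem}{\Alph{alttheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\crochet}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\egaldistr}{\stackrel{(d)}{=}}
\newcommand{\Tup}{\mathfrak{T}_{\uparrow}}
\renewcommand{\phi}{\varphi}
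\renewcommand{\epsilon}{\varepsilon}

\title{An elementary solution of the branching convolution equation
$\mathcal E = \mathcal Z \circledast \mathcal E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maillard and Mallein showed that the point measure distributions solving
$\mathcal E = \mathcal Z \circledast \mathcal E$ are those of decorated Poisson
point processes, shifted by the logarithm of a martingale limit. We give a short
proof of this theorem, in both the regular and the boundary case. Apart from the
existence and recursion of the martingale limit, it uses only textbook
probability. In particular, we assume no uniqueness theorem for the smoothing
transform, no tail estimate for the derivative martingale and no
characterization of decorated Poisson point processes.
\end{abstract}

\section{Introduction}

The particles near the maximum of a branching process typically form independent
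clusters, attached to the atoms of a randomly shifted Poisson process with
exponential intensity. This was proved for branching Brownian motion by A\"id\'ekon
et al.\ \cite{ABBS13} and Arguin et al.\ \cite{ABK13}, and for branching random
walks by Madaule \cite{Mad17}. Such point measures were characterized by
Maillard \cite{Mai13} in the absence of a shift, and by Subag and Zeitouni
\cite{SZ15} in its presence.

Maillard and Mallein \cite{MM21} showed that this structure is forced by a
single identity in law, which expresses the branching property at the first
generation. Their proof combines three substantial results:
\begin{itemize}
  \item the description by Alsmeyer, Biggins and Meiners \cite{ABM12} of the
  fixed points of the smoothing transform, both monotone and non-monotone;
  \item the asymptotics of Buraczewski, Iksanov and Mallein \cite{BIM21} for the
  law of the limit of the derivative martingale;
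  \item the characterization theorem of \cite{SZ15}.
\end{itemize}
The purpose of this note is to give a direct proof which calls on none of the
three. We first set up the notation, mostly that of \cite{MM21}, then state the
theorem and compare the proofs.

\subsection{Point measures and branching random walks}

Let $\mathfrak P$ be the set of point measures $D$ on $\R$ with
$D((t,\infty))<\infty$ for all $t \in \R$. We identify $D$ with the sequence
$d_1 \ge d_2 \ge \cdots$ of its atoms, completed by $-\infty$ if $D$ is finite,
and set $\max D = d_1$ and $\mathfrak P^* = \{D \in \mathfrak P : d_1 = 0\}$. We
write $\tau_x D = (d_n + x, n \in \N)$ and $\crochet{D,\phi} = \int \phi \,\dd D$.
A \emph{random point measure} is a random element of $\mathfrak P$.

Our test functions form the set $\Tup$ of non-decreasing step functions
\begin{equation}
  \label{eqn:step}
  \phi = \sum_{i=1}^m a_i \one_{(t_i,\infty)}, \qquad
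  t_1 < \cdots < t_m, \quad a_i \in (0,\infty],
\end{equation}
with $\infty \cdot 0 = 0$. The values $\E(e^{-\crochet{E,\phi}})$,
$\phi \in \Tup$, give the Laplace transforms of the vectors
$(E((t_i,\infty)), i \le m)$. They therefore determine the law of a random point
measure $E$.

Fix a law $\mathcal Z$ on $\mathfrak P$. Let $(z^v_j, j \in \N)$ be i.i.d.\ with
law $\mathcal Z$, indexed by the words $v \in \bigcup_{n \ge 0} \N^n$, and put
$z_j = z_j^\varnothing$. The branching random walk is given by
$V(\varnothing) = 0$ and $V(vj) = V(v) + z^v_j$. We write $|v|$ for the length of
$v$ and $\mathscr F_n = \sigma(z^v, |v|<n)$. Particles at $-\infty$ are omitted
from all sums and products. If $Y$ is a measurable function of the family
$(z^w)_w$, then $Y^{(v)}$ denotes the same function of $(z^{vw})_w$. Thus
$(Y^{(v)}, |v|=n)$ are i.i.d.\ copies of $Y$, independent of $\mathscr F_n$.

\subsection{Shifted decorated Poisson point processes}

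Let $S$ be a non-negative random variable, $\alpha>0$ and $\mathcal D^*$ a law on
$\mathfrak P^*$. Given $S$, let $(\xi_i)$ be the atoms of a Poisson process with
intensity $S e^{-\alpha x}\dd x$, and let $(D_i)$ be independent marks with law
$\mathcal D^*$. A random point measure distributed as $\sum_i \tau_{\xi_i} D_i$
is called an SDPPP($S$, $e^{-\alpha x}\dd x$, $\mathcal D^*$).

For $\beta>0$, $D \in \mathfrak P$ and $\phi \in \Tup$, we introduce
\begin{equation}
  \label{eqn:defI}
  I_\beta(D,\phi) = \int_\R \beta e^{-\beta x}
  \left(1 - e^{-\crochet{\tau_x D,\phi}}\right) \dd x .
\end{equation}
Writing $\chi = \infty \cdot \one_{(0,\infty)}$, we have
\begin{equation}
  \label{eqn:propI}
  I_\beta(\tau_y D,\phi) = e^{\beta y} I_\beta(D,\phi)
  \quad \text{and} \quad I_\beta(D,\chi) = e^{\beta \max D}.
\end{equation}
By the exponential formula for Poisson processes, $E$ is an
SDPPP($S$, $e^{-\alpha x}\dd x$, $\mathcal D^*$) if and only if, for all
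$x \in \R$ and $\phi \in \Tup$,
\begin{equation}
  \label{eqn:laplace}
  \E\left(e^{-\crochet{\tau_x E,\phi}}\right)
  = \E\left(\exp\left(-\frac{S e^{\alpha x}}{\alpha}
  \int I_\alpha(D,\phi)\,\mathcal D^*(\dd D)\right)\right).
\end{equation}

\subsection{Fixed points of the branching convolution equation}

We assume that, for some $\alpha>0$,
\begin{equation}
  \tag{A1}\label{A1}
  \E\Big(\sum_{j} \one_{\{z_j>-\infty\}}\Big) > 1
  \quad \text{and} \quad \E\Big(\sum_j e^{\alpha z_j}\Big) = 1 .
\end{equation}
The additive and the derivative martingale are respectively
\[
  W_n = \sum_{|v|=n} e^{\alpha V(v)} \quad \text{and} \quad
  S_n = -\sum_{|v|=n} V(v) e^{\alpha V(v)} .
\]
Assumption (A2) is that we are either in the \emph{regular case}
\begin{equation}
  \tag{A2a}
  \E\Big(\sum_j z_j e^{\alpha z_j}\Big) \in (-\infty,0), \qquad
  \E(W_1 \log_+ W_1) < \infty,
\end{equation}
or, with $\widetilde W = \sum_j (-z_j)_+ e^{\alpha z_j}$, in the
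\emph{boundary case}
\begin{equation}
  \tag{A2b}
  \begin{gathered}
  \E\Big(\sum_j z_j e^{\alpha z_j}\Big) = 0, \qquad
  \E\Big(\sum_j z_j^2 e^{\alpha z_j}\Big) < \infty, \\
  \E\big(W_1 (\log_+ W_1)^2\big)
  + \E\big(\widetilde W \log_+ \widetilde W\big) < \infty .
  \end{gathered}
\end{equation}
The last assumption excludes lattices:
\begin{equation}
  \tag{A3}\label{A3}
  \P(\text{every finite $z_j$ lies in } a\Z + b) < 1
  \quad \text{for all } a>0,\ b \in \R .
\end{equation}
The random shift is defined by the following classical result. It is due to
Biggins \cite{Big77} and Lyons \cite{Lyo97} for $(W_n)$, and in this generality
to A\"id\'ekon \cite{Aid13} for $(S_n)$, see also \cite{Che15}.

\begin{alttheorem}
\label{thm:S}
Assume \eqref{A1}. In the regular case, $W_n \to S$ a.s., where $\E(S)=1$. In the
boundary case, $W_n \to 0$ and $S_n \to S$ a.s., where $0 \le S<\infty$ and
$\P(S>0)>0$. In both cases,
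\begin{equation}
  \label{eqn:S}
  S \egaldistr \sum_j e^{\alpha z_j} S^{(j)} .
\end{equation}
\end{alttheorem}

Let $E$ be a random point measure with law $\mathcal E$. The equation
$\mathcal E = \mathcal Z \circledast \mathcal E$, in which $\circledast$ is the
branching convolution of \cite{BM19}, means that
\begin{equation}
  \label{eqn:main}
  E \egaldistr \sum_j \tau_{z_j} E_j,
\end{equation}
with $(E_j)$ i.i.d.\ copies of $E$, independent of $(z_j)$. We prove the
following result, which is \cite[Theorem 1.1]{MM21}.

\begin{theorem}
\label{thm:main}
Assume \eqref{A1}, \textup{(A2)} and \eqref{A3}. The solutions of
\eqref{eqn:main} are exactly the SDPPP($cS$, $e^{-\alpha x}\dd x$,
$\mathcal D^*$), where $c \ge 0$ and $\mathcal D^*$ is a law on $\mathfrak P^*$.
One has $c>0$ unless $E=0$ a.s.
\end{theorem}

\begin{remark}
The null solution is tacitly left out in \cite{MM21}. Also, $S_n$ and
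$\widetilde W$ are printed there without the minus signs. Our signs are those of
\cite{Aid13} after reflection, and they make $S$ non-negative and non-degenerate,
as \cite{MM21} requires. The logarithmic moments in (A2) enter only through
Theorem~\ref{thm:S}.
\end{remark}

As in \cite{MM21}, the starting point is that
$x \mapsto \E(e^{-\crochet{\tau_x E,\phi}})$ is a fixed point of the smoothing
transform. We then simplify the argument in two ways.

The first concerns the decoration. In \cite{SZ15} it is built by conditioning on
a large maximum, and the theorem obtained there needs compactly supported test
functions. These give non-monotone fixed points, whose regularity takes up most
of the proof in \cite{MM21}. We instead bias the law of $E$ by
$e^{\beta \max E}$ with $\beta<\alpha$. Fubini's theorem gives an exact formula
for the biased law seen from its maximum, and any limit point as
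$\beta \uparrow \alpha$ is a suitable decoration. This takes less than a page and
involves only monotone functions. The bias is the one used in
\cite[Section 1.2]{MM21} to normalize a given decoration, and the passage to the
critical exponent is in the spirit of Patterson's construction \cite{Pat76}.

The second concerns the monotone fixed points. Their description,
Proposition~\ref{prop:smoothing} below, is known \cite{ABM12,AM22}. The shortest
proof we know of, by Alsmeyer and Mallein \cite{AM22}, uses stopping lines and,
in the boundary case, a classification of the harmonic functions of a random walk
killed on a half-line. We replace these tools by two short lemmas.
Lemma~\ref{lem:walk} adapts the classical martingale proof of the Choquet--Deny
theorem. Lemma~\ref{lem:liouville} strengthens the uniqueness of endogenous fixed
points, which \cite{ABM12} deduce from uniqueness in law, whereas we prove it
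first. Its proof is related to the finite-mean argument of Aldous and
Bandyopadhyay \cite[Corollary 17]{AB05}. To handle the infinite mean, it uses the
series associated with the inhomogeneous smoothing transform \cite{AMe12} and a
crude lower bound on $W_n$ (the true order of $W_n$ is found in \cite{AS14}). We
also borrow two standard devices: multiplicative martingales \cite{Nev88,BK97},
and the extraction of limits of ratios \cite{DL83}.

\section{Proof of Theorem \ref{thm:main}}

Multiplying all positions by $\alpha$ preserves the assumptions, and affects the
conclusion only by rescaling $c$ and $\mathcal D^*$. We therefore take
$\alpha=1$ from now on. Set $L(t) = \E(e^{-tS})$, which is continuous and
strictly decreasing on $[0,\infty)$. For a random point measure $E$ and
$\phi \in \Tup$, set
\[
  F_\phi(x) = \E\left(e^{-\crochet{\tau_x E,\phi}}\right).
\]
Conditioning on $(z_j)$, we see that \eqref{eqn:main} holds if and only if every
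$F_\phi$ solves
\begin{equation}
  \label{eqn:smoothing}
  f(x) = \E\Big(\prod_j f(x+z_j)\Big) \quad \text{for all } x \in \R .
\end{equation}

\subsection{Theorem \ref{thm:main}: Sufficiency}

By \eqref{eqn:S}, the function $x \mapsto L(he^x)$ solves \eqref{eqn:smoothing}
for each $h \in [0,\infty)$. If $E$ is an SDPPP($cS$, $e^{-x}\dd x$,
$\mathcal D^*$), then every $F_\phi$ has this form by \eqref{eqn:laplace}. Hence
$E$ satisfies \eqref{eqn:main}. \qed

\subsection{Theorem \ref{thm:main}: Necessity}

We use the following proposition, which is proved in
Section~\ref{sec:smoothing}.

\begin{proposition}
\label{prop:smoothing}
Let $f : \R \to [0,1]$ be a non-increasing solution of \eqref{eqn:smoothing} with
$\lim_{x \to -\infty} f(x) = 1$. Then there is $h \in [0,\infty)$ such that
$f(x) = L(he^x)$ for all $x$. Moreover, for all $\beta \in (0,1)$,
\[
  C_\beta \coloneqq \int_\R \beta e^{-\beta x}\big(1 - L(e^x)\big)\,\dd x < \infty .
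\]
\end{proposition}

\begin{proof}[Proof of the necessity part of Theorem~\ref{thm:main}]
Let $E$ satisfy \eqref{eqn:main}, and let $\phi$ be as in \eqref{eqn:step}. The
function $F_\phi$ is non-increasing, and
$F_\phi(x) \ge \P(\max E \le t_1 - x) \to 1$ as $x \to -\infty$. Hence
$F_\phi(x) = L(h(\phi)e^x)$ for some $h(\phi) \in [0,\infty)$. By Fubini's theorem
and a translation of the variable,
\begin{equation}
  \label{eqn:mellin}
  \E\big(I_\beta(E,\phi)\big)
  = \int_\R \beta e^{-\beta x}\big(1-F_\phi(x)\big)\,\dd x
  = C_\beta\, h(\phi)^\beta, \qquad 0<\beta<1 .
\end{equation}
Put $c = h(\chi)$. Taking $\phi=\chi$ gives
$\E(e^{\beta \max E}) = C_\beta c^\beta < \infty$. Thus $c=0$ if and only if
$E=0$ a.s., and we may assume that $c>0$. Let $\mathcal D_\beta$ be the law of
$\tau_{-\max E}E$ under the probability measure
$e^{\beta \max E}\,\dd\P / (C_\beta c^\beta)$. By \eqref{eqn:propI}, equation
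\eqref{eqn:mellin} becomes
\begin{equation}
  \label{eqn:biased}
  \int I_\beta(D,\phi)\,\mathcal D_\beta(\dd D)
  = \left(\frac{h(\phi)}{c}\right)^\beta .
\end{equation}

To let $\beta \uparrow 1$, we embed $\mathfrak P^*$ in the space $\mathfrak K$ of
all sequences $0 = d_1 \ge d_2 \ge \cdots \ge -\infty$, which is compact and
metrizable for the product topology. Definition \eqref{eqn:defI} extends to
$\mathfrak K$, with $D((t,\infty)) = \#\{n : d_n>t\} \in \Z_+ \cup \{\infty\}$.
This count is at least $n$ if and only if $d_n>t$. As a function of $D$, it is
therefore continuous at every sequence having no term equal to $t$.
Consequently, the integrand in \eqref{eqn:defI} is continuous at any given
$(\beta,D)$ for all but countably many $x$. For $\beta \in [1/2,1]$ it is at most
$(e^{-x/2}+e^{-x})\one_{\{x>t_1\}}$. By dominated convergence,
$(\beta,D) \mapsto I_\beta(D,\phi)$ is continuous, hence uniformly continuous, on
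$[1/2,1] \times \mathfrak K$.

Choose $\beta_k \uparrow 1$ such that $\mathcal D_{\beta_k}$ converges weakly to
a law $\mathcal D^*$ on $\mathfrak K$. Then \eqref{eqn:biased} yields
\begin{equation}
  \label{eqn:h}
  h(\phi) = c \int I_1(D,\phi)\,\mathcal D^*(\dd D)
  \quad \text{for all } \phi \in \Tup .
\end{equation}
In view of \eqref{eqn:laplace}, it only remains to check that
$\mathcal D^*(\mathfrak P^*)=1$, that is, that $d_\infty \coloneqq \lim_n d_n$
equals $-\infty$ for $\mathcal D^*$-a.e.\ $D$. Take
$\phi_a = a\one_{(0,\infty)}$. As $\crochet{\tau_x D,\phi_a} = \infty$ for
$x>-d_\infty$, equation \eqref{eqn:h} gives
\[
  h(\phi_a) \ge c\int e^{d_\infty}\,\mathcal D^*(\dd D) \quad \text{for all } a>0 .
\]
On the other hand $L(h(\phi_a)) = \E(e^{-aE((0,\infty))}) \to 1$ as
$a \downarrow 0$, so $h(\phi_a) \to 0$. The last integral is thus zero, which
concludes the proof.
\end{proof}

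\subsection{Monotone fixed points of the smoothing transform}
\label{sec:smoothing}

Let $(X_n)$ be the random walk started from $0$ with step law given by
$\E(g(X_1)) = \E(\sum_j e^{z_j} g(z_j))$. Induction on $n$ gives the usual
many-to-one formula: for measurable $g \ge 0$,
\begin{equation}
  \label{eqn:manyToOne}
  \E\Big(\sum_{|v|=n} e^{V(v)} g\big(V(v|1),\dots,V(v|n)\big)\Big)
  = \E\big(g(X_1,\dots,X_n)\big),
\end{equation}
where $v|m$ is the ancestor of $v$ in generation $m$. The walk is non-arithmetic
by \eqref{A3}. It has finite negative mean in the regular case. In the boundary
case it is centred, with variance $\sigma^2 \in (0,\infty)$.

We note the well-known fact that
\begin{equation}
  \label{eqn:max}
  \max_{|v|=n} V(v) \to -\infty \quad \text{a.s.}
\end{equation}
In the boundary case it follows from $W_n \to 0$. In the regular case, we apply
\eqref{eqn:manyToOne} at the first time $m \ge n$ at which a line of descent is
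above $-a$, and get
\[
  \P(\exists v : |v| \ge n,\ V(v)>-a) \le e^a\, \P(\exists m \ge n : X_m>-a)
  \underset{n \to \infty}{\longrightarrow} 0 .
\]

We also recall the renewal theorem on the line and the Chung--Fuchs theorem, see
\cite[Sections XI.9 and VI.10]{Fel71}.

\begin{alttheorem}
\label{thm:walk}
Let $(X_n)$ be a non-arithmetic random walk with finite mean $\mu$, and let
$\epsilon>0$.
\begin{enumerate}
  \item If $\mu<0$, the measure $U = \sum_{n \ge 0} \P(X_n \in \cdot)$ is locally
  finite, and $U((t,t+\epsilon)) \to \epsilon/|\mu|$ as $t \to -\infty$.
  \item If $\mu=0$, the walk a.s.\ visits each interval $(t,t+\epsilon)$
  infinitely often.
\end{enumerate}
\end{alttheorem}

Our first lemma turns convergence along the walk into a deterministic statement.

\begin{lemma}
\label{lem:walk}
Let $\ell : \R \to [0,\infty]$ be such that $x \mapsto e^x\ell(x)$ is
non-decreasing and $\ell(X_n)$ converges a.s.\ in $[0,\infty]$. In the regular
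case, $\ell$ has a limit in $[0,\infty]$ at $-\infty$. In the boundary case,
$\ell$ is constant.
\end{lemma}

\begin{proof}
By the Hewitt--Savage zero-one law, the limit of $\ell(X_n)$ is a.s.\ equal to a
constant $h \in [0,\infty]$. For $t \in \R$ and $\epsilon>0$, monotonicity gives
\[
  \ell \ge e^{-\epsilon}\ell(t) \text{ on } (t,t+\epsilon)
  \quad \text{and} \quad
  \ell \le e^{\epsilon}\ell(t) \text{ on } (t-\epsilon,t).
\]
In the boundary case both intervals are visited infinitely often. Hence
$e^{-\epsilon}\ell(t) \le h \le e^\epsilon \ell(t)$ for all $\epsilon>0$, so
$\ell(t)=h$.

In the regular case, let $t_k \to -\infty$ be such that
$\ell(t_k) \to h' \in [0,\infty]$. By the Markov property, the walk visits
$(t_k,t_k+\epsilon)$ with probability at least
$U((t_k,t_k+\epsilon))/U((-\epsilon,\epsilon))$, and this ratio has a positive
limit. With positive probability, the walk thus visits infinitely many of these
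intervals, necessarily at times tending to infinity. Therefore
$h \ge e^{-\epsilon}h'$. In the same way $h \le e^\epsilon h'$, so $h'=h$.
\end{proof}

For the second lemma, call \emph{supersolution} a measurable function $Y$ of
$(z^w)_w$ such that, almost surely,
\begin{equation}
  \label{eqn:super}
  0 \le Y<\infty \quad \text{and} \quad Y \ge \sum_j e^{z_j} Y^{(j)} .
\end{equation}

\begin{lemma}
\label{lem:liouville}
In the boundary case, every supersolution is a.s.\ equal to $hS$ for some
constant $h \in [0,\infty)$.
\end{lemma}

\begin{proof}
We first bound $W_n$ from below. By the Cauchy--Schwarz inequality,
\[
  S_n^2 \le W_n Q_n, \quad \text{where} \quad Q_n = \sum_{|v|=n} V(v)^2 e^{V(v)},
\]
and $\E(Q_n) = \sigma^2 n$ by \eqref{eqn:manyToOne}. Fix $\delta>0$ with
$\P(S>\delta)>2\delta$. For large $n$ we have $\P(S_n>\delta) \ge 2\delta$, while
$\P(Q_n>\sigma^2 n/\delta) \le \delta$. Hence
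\begin{equation}
  \label{eqn:lower}
  \P\left(W_n \ge \frac{\delta^3}{\sigma^2 n}\right) \ge \delta
  \quad \text{for all large } n .
\end{equation}

Next, we show that every supersolution $Y$ satisfies \eqref{eqn:super} with
equality. Let $B = Y - \sum_j e^{z_j}Y^{(j)} \ge 0$. Iterating this identity
gives $Y \ge \sum_v e^{V(v)}B^{(v)}$, so that
\[
  Y \ge \sum_{n \ge 0} R_n, \quad \text{where} \quad
  R_n = \sum_{|v|=n} e^{V(v)} \min(B^{(v)},1).
\]
Suppose that $b \coloneqq \E(\min(B,1))>0$. As $R_n \le W_n$ and
$\E(R_n \mid \mathscr F_n) = bW_n$, we have
$\P(R_n \ge bW_n/2 \mid \mathscr F_n) \ge b/2$. By \eqref{eqn:lower}, there is
then $\epsilon>0$ such that $\P(R_n \ge \epsilon/n) \ge 2\epsilon$ for all $n$
larger than some $n_0$. Choosing $A<\infty$ with $\P(Y>A) \le \epsilon$, we reach
the contradiction
\[
  A \ge \sum_{n>n_0} \E\big(R_n \one_{\{Y \le A\}}\big)
  \ge \sum_{n>n_0} \frac{\epsilon^2}{n} = \infty .
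\]
Thus $B=0$ a.s.

Finally, we compare $Y$ with $S$. In the identity
$S_{n+1} = \sum_j e^{z_j}(S_n^{(j)} - z_j W_n^{(j)})$, all summands are
non-negative as soon as $\max_{|v|=n+1}V(v) \le 0$. By \eqref{eqn:max} and
Fatou's lemma, $S$ is a supersolution. For $c>0$, the variables $Y$, $cS$ and
$\min(Y,cS)$ are then all supersolutions, so the previous step gives
\[
  \min\Big(\sum_j e^{z_j}Y^{(j)}, \sum_j e^{z_j}cS^{(j)}\Big)
  = \sum_j e^{z_j}\min\big(Y^{(j)},cS^{(j)}\big) \quad \text{a.s.}
\]
These sums being finite, the equality fails on the event
\[
  \{z_2>-\infty\} \cap \{Y^{(1)}>cS^{(1)}\} \cap \{Y^{(2)}<cS^{(2)}\},
\]
which must therefore be null. The three events are independent, and the first has
positive probability by \eqref{A1}. So for each $c>0$, either $Y \le cS$ a.s.\ or
$Y \ge cS$ a.s. Let $h = \sup\{c \ge 0 : Y \ge cS \text{ a.s.}\}$, which is finite
because $\P(S>0)>0$. Then $hS \le Y \le cS$ a.s.\ for every $c>h$, and $Y=hS$.
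\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
Write $u = 1-f$ and fix $x \in \R$. By \eqref{eqn:smoothing}, the products
$\prod_{|v|=n} f(x+V(v))$ form a $[0,1]$-valued martingale. Denote its limit by
$e^{-H(x)}$, with $H(x) \in [0,\infty]$. We have $u \le -\log f \le u/f$, and $f$
tends to $1$ at $-\infty$. Hence, by \eqref{eqn:max},
\begin{equation}
  \label{eqn:H}
  f(x) = \E\big(e^{-H(x)}\big) \quad \text{and} \quad
  H(x) = \lim_{n \to \infty}\sum_{|v|=n} u(x+V(v)) \quad \text{a.s.}
\end{equation}

\emph{The regular case.} Since $\E(S)=1$, we have $1-L(t) \le t$, which gives
$C_\beta<\infty$, and $1-L(t) \sim t$ as $t \to 0$. Set $\ell(x) = e^{-x}u(x)$
and, for $c \in \N$,
\[
  k_c(x) = e^{-x}\big(f(x)-L(ce^x)\big)_+
  = \big(e^{-x}(1-L(ce^x)) - \ell(x)\big)_+ .
\]
Then $0 \le k_c \le c$, and $k_c(x) = (c-\ell(x))_+ + o(1)$ as $x \to -\infty$.
Both $f$ and $x \mapsto L(ce^x)$ solve \eqref{eqn:smoothing}, and
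$\prod_j a_j - \prod_j b_j \le \sum_j (a_j-b_j)_+$ for $a_j,b_j \in [0,1]$.
Therefore
\[
  k_c(x) \le \E\Big(\sum_j e^{z_j}k_c(x+z_j)\Big) = \E\big(k_c(x+X_1)\big).
\]
So $(k_c(X_n))$ is a bounded submartingale. As $X_n \to -\infty$, it follows that
$(c-\ell(X_n))_+$ converges a.s.\ for every $c \in \N$. This means that
$\ell(X_n)$ converges a.s.\ in $[0,\infty]$. By Lemma~\ref{lem:walk}, $\ell$ has
a limit $h$ at $-\infty$.

The sum in \eqref{eqn:H} equals $e^x\sum_{|v|=n}e^{V(v)}\ell(x+V(v))$. If $h$ were
infinite, then by \eqref{eqn:max} we would have $H(x)=\infty$ on $\{S>0\}$. This
would give $f(x) \le \P(S=0)<1$ for all $x$, which is excluded. Hence $h<\infty$
and $H(x) = he^xS$, that is, $f(x) = L(he^x)$.

\medskip

\emph{The boundary case.} If $u$ vanishes at some point, it vanishes on a left
half-line. Then $f \equiv 1$ by \eqref{eqn:max} and \eqref{eqn:H}, and we take
$h=0$. Otherwise, we claim that
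\begin{equation}
  \label{eqn:ratio}
  \lim_{x \to -\infty}\frac{u(x+y)}{u(x)} = e^y \quad \text{for all } y \in \R .
\end{equation}
By Helly's selection theorem, every sequence tending to $-\infty$ has a
subsequence $(x_k)$ along which $u(x_k+\cdot)/u(x_k)$ converges pointwise to a
non-decreasing function $\psi : \R \to [0,\infty]$, with $\psi(0)=1$. Telescoping
the product in \eqref{eqn:smoothing} gives
\[
  u(x_k+y) = \E\Big(\sum_j u(x_k+y+z_j)\prod_{i<j} f(x_k+y+z_i)\Big).
\]
Each of these finite products tends to $1$. Dividing by $u(x_k)$ and using
Fatou's lemma, we get $\psi(y) \ge \E(\sum_j \psi(y+z_j))$. With
$\ell(y) = e^{-y}\psi(y)$, this says that $(\ell(X_n))$ is a non-negative
supermartingale, started from $1$. It converges a.s., so $\ell \equiv 1$ by
Lemma~\ref{lem:walk}. This proves \eqref{eqn:ratio}.

Let $Y = H(0)$. By \eqref{eqn:max} and \eqref{eqn:ratio}, almost surely the sum
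in \eqref{eqn:H} converges to $e^xY$ for all $x \in \R$ simultaneously. Hence
$f(x) = \E(\exp(-e^xY))$, and letting $x \to -\infty$ shows that $Y<\infty$ a.s.
Splitting at the first generation, Fatou's lemma gives
\[
  Y = \lim_{n \to \infty}\sum_j \sum_{|w|=n} u\big(z_j + V^{(j)}(w)\big)
  \ge \sum_j e^{z_j}Y^{(j)} .
\]
By Lemma~\ref{lem:liouville}, $Y=hS$ for some $h \in [0,\infty)$, that is,
$f(x) = L(he^x)$.

Lastly, \eqref{eqn:ratio} applies to $u(x) = 1-L(e^x)$. By the ratio test,
$\sum_{n \ge 0} e^{\beta n}u(-n)$ converges for $\beta \in (0,1)$. As $u$ is
non-decreasing and bounded, $C_\beta<\infty$.
\end{proof}

\end{document}
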